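\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem*{TheoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newtheorem{Definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}^{1,2}_0(\Omega)}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\numberwithin{equation}{section}
\title{Sharp exponents for the Lane--Emden equation on a cone with an inhomogeneous Dirichlet boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the equation $-\Delta u=u^p$ on an infinite cone, with boundary value $\kappa\mu$, at the threshold $\kappa=\kappa^*$ of solvability. Katayama obtained a unique fast-decay solution at the threshold, and two solutions just below it, for $p$ in an interval $(p_1,p_{JL})$, and left the other exponents open. We show that, on every cone, a classical solution at the threshold exists for all admissible $\mu$ if and only if $p<p_{JL}$, and that it is then unique. On every cone which is an epigraph, we characterize the exponents for which Katayama's conclusions hold. On the half-space and on all circular cones they form an interval $(p_c,p_{JL})$ with $p_c<p_1$.
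\end{abstract}

\section{Introduction}
The subject of this paper is the boundary value problem
\begin{equation}\label{L}\tag{$\mathrm{L}_\kappa$}
-\Delta u=u^p\quad\text{in }\Omega,\qquad u>0\quad\text{in }\Omega,\qquad u=\kappa\mu\quad\text{on }\partial\Omega\setminus\{0\},
\end{equation}
with $p>1$ and $\kappa>0$. Throughout, $\Omega=\{r\theta:r>0,\ \theta\in A\}\subset\R^N$, $N\ge2$, is the cone over a domain $A\subset S^{N-1}$ with nonempty smooth boundary. We ask for which exponents $p$ there are constants $0\le\kappa_*<\kappa^*<\infty$ such that, in the class of fast-decay solutions defined below, problem \eqref{L} has
\begin{enumerate}[label={\rm(\roman*)}]
\item a minimal solution $u^\kappa$ for $0<\kappa<\kappa^*$;
\item no solution for $\kappa>\kappa^*$;
\item exactly one solution for $\kappa=\kappa^*$;
\item at least two solutions for $\kappa_*<\kappa<\kappa^*$.
\end{enumerate}

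Let $\Delta'$ be the Laplace--Beltrami operator of $S^{N-1}$, let $\Lambda$ be the first Dirichlet eigenvalue of $-\Delta'$ on $A$, and define $\gamma>0$ by $\gamma(N-2+\gamma)=\Lambda$. The known critical exponents are
\[
p^*_\gamma:=\frac{N+\gamma}{N-2+\gamma},\qquad p_S:=\frac{N+2}{N-2},\qquad p_{JL}:=1+\frac{4}{N-4-2\sqrt{N-1}},
\]
where $p_S:=\infty$ if $N=2$ and $p_{JL}:=\infty$ if $N\le10$. We write
\[
m:=\frac2{p-1},\qquad h:=\frac{N-2}2,\qquad \sigma:=m-h,\qquad L:=m(N-2-m)=h^2-\sigma^2 .
\]
Thus $p<p_S$ means $\sigma>0$, and $p>p^*_\gamma$ means $m<N-2+\gamma$, or equivalently $\Lambda+L>0$. By Berestycki, Capuzzo-Dolcetta, and Nirenberg \cite{BCN}, the inequality $-\Delta u\ge u^p$ has no positive solution in $\Omega$ if $p\le p^*_\gamma$. We therefore take $p>p^*_\gamma$.

\begin{Definition}
\begin{enumerate}[label={\rm(\alph*)}]
\item A nonnegative $\mu\in C(\partial\Omega\setminus\{0\})$, $\mu\not\equiv0$, is \emph{admissible} if $\mu\le C\min\{|x|^\alpha,|x|^\beta\}$ for some $\alpha,\beta$ with
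\[
2-N-\gamma<\beta<-m<\alpha<\gamma .
\]
\item A \emph{classical solution} is a function $u\in C^2(\Omega)\cap C(\overline\Omega\setminus\{0\})$ satisfying \eqref{L} pointwise, with no growth condition. It is a \emph{fast-decay solution} if moreover $u\le C\min\{|x|^\alpha,|x|^\beta\}$.
\item A positive solution of $-\Delta u=u^p$ is \emph{stable} in an open set $D$ if $\int pu^{p-1}\phi^2\,dx\le\int|\nabla\phi|^2\,dx$ for all $\phi\in C_c^\infty(D)$.
\end{enumerate}
\end{Definition}
The fast-decay solutions are the solutions in the sense of \cite{K}. By Lemma~\ref{Lem:MP}, this class does not depend on the choice of $\alpha$ and $\beta$.

We recall the earlier work. Solvability for small boundary data, in bounded domains and in the half-space, is studied in \cite{BHNV,BV}. Ai and Zhu \cite{AZ} proved (i)--(iv) with $\kappa_*=0$ for the subcritical scalar field equation in the half-space. Ishige and Katayama \cite{IK} obtained (iii), in a range of exponents, for an equation with a forcing term in $\R^N$. For problem \eqref{L}, the best result known to us is the following. Let $p_1$ be the unique root in $(p^*_\gamma,p_S)$ of
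\begin{equation}\label{eq:p1}
(p-1)(\Lambda+L)=\sigma^2 .
\end{equation}
This is the cubic equation $H(p-1)=0$ of \cite{K}.

\begin{TheoremA}[Katayama {\cite[Theorems 1.1, 1.2, and Proposition 4.1]{K}}]
Let $p>p^*_\gamma$ and let $\mu$ be admissible. Then {\rm(i)} and {\rm(ii)} hold for some $\kappa^*\in(0,\infty)$, and the minimal solutions $u^\kappa$ are stable. If $p_1<p<p_{JL}$, then {\rm(iii)} and {\rm(iv)} hold as well.
\end{TheoremA}

Existence at $\kappa=\kappa^*$ for $p\le p_1$ and for $p\ge p_{JL}$ is left open in \cite{K}. Our answer involves the homogeneous solutions $r^{-m}\omega(\theta)$. We call $\omega$ a \emph{profile} if
\begin{equation}\label{eq:profile}
-\Delta'\omega+L\omega=\omega^p\quad\text{in }A,\qquad \omega>0\quad\text{in }A,\qquad \omega=0\quad\text{on }\partial A,
\end{equation}
and a \emph{stable profile} if in addition $r^{-m}\omega$ is stable in $\Omega$. Set
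\[
\cS:=\{p\in(p^*_\gamma,p_S):\text{a stable profile exists}\},\qquad u^*:=\lim_{\kappa\uparrow\kappa^*}u^\kappa .
\]
The first theorem settles classical solvability at the threshold on an arbitrary cone.

\begin{Theorem}\label{Thm:1}
\begin{enumerate}[label={\rm(\alph*)}]
\item Let $p^*_\gamma<p<p_{JL}$ and let $\mu$ be admissible. Then problem \eqref{L} has a classical solution if and only if $\kappa\le\kappa^*$. For $\kappa=\kappa^*$ the only classical solution is $u^*$, and $u^*\le C\min\{|x|^\alpha,|x|^{-m}\}$. Moreover, exactly one of the following holds.
\begin{itemize}
\item The solution $u^*$ has fast decay, and {\rm(iii)} and {\rm(iv)} hold.
\item We have $p\in\cS$, and every sequence $r_j\to\infty$ has a subsequence along which $r_j^mu^*(r_j\,\cdot)$ converges uniformly on $A$ to a stable profile.
\end{itemize}
\item Let $p\ge p_{JL}$. Then there is a bounded smooth admissible $\mu$ for which problem \eqref{L} with $\kappa=\kappa^*$ has no classical solution. For this $\mu$ there is an interior point $x_0\in\Omega$ such that $|x-x_0|^mu^*(x)\to L^{1/(p-1)}$ as $x\to x_0$.
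\end{enumerate}
\end{Theorem}

The other two theorems concern the set
\[
\cR:=\{p>p^*_\gamma:\text{(iii) and (iv) hold for every admissible }\mu\},
\]
which contains $(p_1,p_{JL})$ by Theorem A. We call $\Omega$ an \emph{epigraph} if, after a rotation, $\Omega=\{x_N>g(x_1,\dots,x_{N-1})\}$ with $g\in C(\R^{N-1})$. All convex cones and all circular cones are epigraphs.

\begin{Theorem}\label{Thm:2}
For every cone, $\cS$ has a largest element $p_c$, and $p^*_\gamma<p_c<p_1$. Moreover, for some $\eps>0$,
\[
(p^*_\gamma,p_{JL})\setminus\cS\ \subset\ \cR\ \subset\ (p^*_\gamma+\eps,p_{JL}).
\]
If $\Omega$ is an epigraph, then $\cR=(p^*_\gamma,p_{JL})\setminus\cS$.
\end{Theorem}

\begin{Theorem}\label{Thm:3}
Let $A$ be a spherical cap of any radius $\vt_0\in(0,\pi)$. This includes the half-space and every cone in $\R^2$. Then $\cS=(p^*_\gamma,p_c]$. Consequently, {\rm(iii)} and {\rm(iv)} hold for every admissible $\mu$ if and only if
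\[
p_c<p<p_{JL}.
\]
\end{Theorem}

One question remains. If $\Omega$ is not an epigraph, we prove that an exponent $p\in\cS$ lies outside $\cR$ only when it is close to $p^*_\gamma$.

\begin{Remark}
In the half-space the profile is unique \cite{BPV}. For $N\ge3$, Ao, Katayama, and Wei \cite{AKW} introduced the right endpoint of the first interval of exponents on which it is strictly stable, making no assertion about stability beyond it. Proposition~\ref{Prop:mono} shows that stability is not regained, so their exponent is $p_c$.
\end{Remark}

\begin{Remark}\label{Rmk:small}
If $p<p_S$, the fast-decay solution is unique for small $\kappa$ (Lemma~\ref{Lem:first}). Hence one cannot take $\kappa_*=0$ in (iv), in contrast with \cite{AZ}.
\end{Remark}

We comment on the proofs. For $p<p_S$ we use the energy in Emden--Fowler variables in place of the weighted estimates of \cite{K}. This energy is a standard tool for zero boundary data; see \cite{BPV,SZ}, and see \cite{DFP} for blow-down limits of stable solutions on cones. For $p_S\le p<p_{JL}$ we take existence from Theorem A.

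For the negative results we follow an idea of Brezis and V\'azquez \cite{BrV}: a stable solution of finite energy which is not regular must be extremal. The main task is to construct such a solution for $p\ge p_{JL}$. Singular extremal solutions have been obtained by perturbing a ball \cite{DD}, or by adapting the nonlinearity to the domain \cite{YZ}; here the domain and the nonlinearity are both fixed. The explicit solution $L^{1/(p-1)}|x-x_0|^{-m}$ decays too slowly. We deform it slowly, as $\log|x-x_0|$ increases, into a rapidly decaying solution, using a source placed outside $\Omega$. This is inspired by the quasi-static deformations of Coron and Tr\'elat \cite{CT} in control theory. What has to be added is that stability survives the whole deformation, also when $p=p_{JL}$.

Section~2 collects the tools. Sections~3 and~4 prove parts (a) and (b) of Theorem~\ref{Thm:1}. Theorems~\ref{Thm:2} and~\ref{Thm:3} are proved in Sections~5 and~6.

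\section{Preliminaries}
With a function $u$ we associate its \emph{transform} $v(t,\theta):=e^{mt}u(e^t\theta)$. Then
\[
-\Delta u=|x|^{-m-2}\,\cT v,\qquad \cT:=-\partial_t^2+2\sigma\partial_t-\Delta'+L .
\]
If $\phi(e^t\theta)=e^{-ht}\varphi(t,\theta)$, then
\begin{equation}\label{eq:form}
\int\big(|\nabla\phi|^2-pu^{p-1}\phi^2\big)dx=\iint\big(\varphi_t^2+|\nabla'\varphi|^2+(h^2-pv^{p-1})\varphi^2\big)\,d\theta\,dt .
\end{equation}
Hence Hardy's inequality holds on $\Omega$ with constant $h^2+\Lambda$. It also follows that a profile $\omega$ is stable if and only if $\nu(\omega)\ge0$, where $\nu(\omega)$ is the first Dirichlet eigenvalue of $-\Delta'+h^2-p\omega^{p-1}$ on $A$. We note that
\begin{equation}\label{eq:pL}
h^2-pL=(\sigma+1)^2-(N-1).
\end{equation}

Fix an admissible $\mu$, with exponents $\alpha,\beta$. Let $C_{a,b}$ be the Banach space of $f\in C(\overline\Omega\setminus\{0\})$ for which $|x|^{-a}(1+|x|)^{a-b}f$ is bounded. Let $\D$ be the completion of $C^\infty_c(\Omega)$ in the norm $\|\nabla\cdot\|_{L^2}$, and let $G$ be the Dirichlet Green operator of $\Omega$. We use the following facts from \cite[Propositions 2.1 and 2.2]{K}.
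\begin{itemize}
\item The function $\mu$ has a unique harmonic extension $P\in C_{\alpha,\beta}$, and $P>0$ in $\Omega$.
\item If $2-N-\gamma<b<a<\gamma$, then $G$ is bounded from $C_{a-2,b-2}$ to $C_{a,b}$, and compact into $C_{a',b'}$ for $a'<a$, $b'>b$. If also $b<-h<a$, then $Gf\in\D$ and $-\Delta Gf=f$ weakly.
\end{itemize}
The fast-decay solutions are the solutions in $C_{\alpha,\beta}$ of $u=\kappa P+G[u_+^p]$. Suppose that $z\in C_{\alpha,\beta}$, $q\in C_{(p-1)\alpha,(p-1)\beta}$, and $z=G[qz]$. Since $(p-1)\alpha>-2>(p-1)\beta$, repeated application of $G$ gives
\begin{equation}\label{eq:boot}
z\in\D,\qquad \int_\Omega|\nabla z|^2=\int_\Omega qz^2,\qquad z\in C_{a,b}\ \text{ for all }a<\gamma,\ b>2-N-\gamma .
\end{equation}

We use barriers like those of \cite[Lemma 2.1]{K}. Choose $M$ with
\[
\max\{0,\ \alpha(\alpha+N-2),\ \beta(\beta+N-2)\}<M<\Lambda .
\]
Let $\Theta\ge1$ solve $-\Delta'\Theta=M\Theta$ in $A$, $\Theta=1$ on $\partial A$, and put $Z_b:=r^b\Theta(\theta)$. There is $c_0>0$ such that $-\Delta Z_b>c_0|x|^{-2}Z_b$ for $b\in\{\alpha,\beta\}$. Define $\eps_0>0$ by $p\eps_0^{p-1}=c_0$.

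\begin{Lemma}\label{Lem:MP}
\begin{enumerate}[label={\rm(\alph*)}]
\item Let $D=\Omega\cap\{r_1<|x|<r_2\}$ with $0\le r_1<r_2\le\infty$, and let $z\in C^2(D)\cap C(\overline D\setminus\{0\})$. Assume that $z\le C|x|^{-m}$, that $z\le0$ on $\partial D\setminus\{0\}$, and that $-\Delta z\le c_0|x|^{-2}z$ wherever $z>0$. Then $z\le0$.
\item Let $u\ge0$ solve $-\Delta u=u^p$ in $\Omega$ with boundary value $\kappa\mu$, $\kappa\ge0$. If $u\le\eps_0|x|^{-m}$ near the origin, then $u\le C|x|^\alpha$ there. If $u\le\eps_0|x|^{-m}$ near infinity, then $u\le C|x|^\beta$ there.
\end{enumerate}
\end{Lemma}
\begin{proof}
Put $Z:=Z_\alpha+Z_\beta$, so that $|x|^{-m}/Z\to0$ as $|x|\to0$ and as $|x|\to\infty$. If (a) fails, then $z/Z$ has a maximum $\lambda>0$ at an interior point. At that point $0\le-\Delta(z-\lambda Z)<c_0|x|^{-2}(z-\lambda Z)=0$, a contradiction. For (b), apply (a) to $u-CZ_\alpha$ or $u-CZ_\beta$ with $C$ large.
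\end{proof}

The next lemma rests on a concave truncation of the type introduced in \cite{BCMR}.

\begin{Lemma}\label{Lem:trunc}
Let $\Sigma\subset\Omega$ contain at most one point. Let $u$ be a positive $C^2$ solution of $-\Delta u=u^p$ in $\Omega\setminus\Sigma$ which tends to $\infty$ at $\Sigma$ and takes the value $\kappa\mu$ continuously on $\partial\Omega\setminus\{0\}$. Then $\kappa\le\kappa^*$, and $u\ge u^{\kappa'}$ for all $\kappa'\in(0,\kappa)$.
\end{Lemma}
\begin{proof}
The function $W:=(Z_\alpha^{-1}+Z_\beta^{-1})^{-1}$ is superharmonic and comparable to $\min\{|x|^\alpha,|x|^\beta\}$. For $\lambda>0$ set
\[
\overline u:=\big(u^{1-p}+(\lambda W)^{1-p}\big)^{-1/(p-1)}\le\min\{u,\lambda W\}.
\]
This is a concave nondecreasing function of $(u,W)$, and its derivative in $u$ is $(\overline u/u)^p$. Hence $-\Delta\overline u\ge\overline u^p$ in $\Omega\setminus\Sigma$. Also $\overline u$ extends continuously to $\Sigma$. Since $\mu\le CW$, we have $\overline u\ge\kappa'\mu$ on the boundary when $\lambda$ is large.

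Let $u_0:=0$ and $u_{j+1}:=\kappa'P+G[u_j^p]$. If $u_j\le\overline u$, then $u_{j+1}-\overline u$ is subharmonic in $\Omega$, because a point is removable. The maximum principle gives $u_{j+1}-\overline u\le\eps(Z_\alpha+Z_\beta)$ for every $\eps>0$, so $u_{j+1}\le\overline u$. Thus $u_j$ increases to a fast-decay solution with parameter $\kappa'$ which lies below $u$. Both assertions follow.
\end{proof}

In particular, $u^\kappa$ is nondecreasing in $\kappa$, no classical solution exists for $\kappa>\kappa^*$, and every classical solution with $\kappa=\kappa^*$ lies above $u^*$. The following lemma adapts the bifurcation argument of \cite[Section 6]{K}.

\begin{Lemma}\label{Lem:fold}
Let $p>p^*_\gamma$. If a fast-decay solution exists for $\kappa=\kappa^*$, then it equals $u^*$, it is the only classical solution for $\kappa=\kappa^*$, and {\rm(iv)} holds.
\end{Lemma}
\begin{proof}
The given solution dominates $u^*$, so $u^*$ is a stable fast-decay solution. Let $q:=p(u^*)^{p-1}$, and consider the $C^1$ map $\Phi(u,\kappa):=u-\kappa P-G[u_+^p]$ on $C_{\alpha,\beta}\times(0,\infty)$. At $(u^*,\kappa^*)$ we have $\Phi_uf=f-G[qf]$. This operator is Fredholm of index zero, since $p\alpha>\alpha-2$ and $p\beta<\beta-2$. It is not invertible, by (ii) and the implicit function theorem.

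Let $\phi\ne0$ be in its kernel. By \eqref{eq:boot}, both $\phi$ and $|\phi|$ minimize the nonnegative form $\int(|\nabla\phi|^2-q\phi^2)$ on $\D$. By the strong maximum principle, $\phi$ has no zero in $\Omega$. Hence the kernel is spanned by one function $\phi>0$.

Suppose that $u\ne u^*$ is a classical solution for $\kappa=\kappa^*$. Then $z:=u-u^*>0$, and $-\Delta z=(q+q_1)z$ with $q_1>0$. Picone's inequality gives $\int(q+q_1)\psi^2\le\int|\nabla\psi|^2$ for $\psi\in C_c^\infty(\Omega)$, and hence for $\psi\in\D$ by Fatou's lemma. This is false for $\psi=\phi$. Uniqueness follows.

We have $p\alpha+\gamma>-N$ and $p\beta<-2$. So \eqref{eq:boot} shows that $q\phi f\in L^1(\Omega)$ for all $f\in C_{\alpha,\beta}$. The symmetry of the Green function then gives $\int q\phi\,(f-G[qf])=0$. Since $\int q\phi P>0$, the vector $\Phi_\kappa=-P$ is not in the range of $\Phi_u$.

This transversality and the one-dimensional kernel and cokernel are the hypotheses of \cite[Theorem 3.2]{CR}. That theorem provides a continuous curve $(u(s),\kappa(s))$ of zeros of $\Phi$, passing through $(u^*,\kappa^*)$ at $s=0$, with $s\mapsto u(s)$ injective. By (ii) and uniqueness, $\kappa(s)<\kappa^*$ for $s\neq0$. Every $\kappa$ slightly below $\kappa^*$ is therefore attained for some $s<0$ and for some $s>0$. This proves (iv).
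\end{proof}

We shall identify $u^*$ by a version of the criterion in \cite{BrV}.

\begin{Lemma}\label{Lem:BV}
Let $u$ be as in Lemma~{\rm\ref{Lem:trunc}} with $\kappa=1$, stable in $\Omega\setminus\Sigma$, and bounded near the origin. Assume that $u=o(|x|^{-h})$ as $|x|\to\infty$, and that $u=o(|x-x_0|^{-h})$ as $x\to x_0\in\Sigma$. If $u$ is not a fast-decay solution, then $\kappa^*=1$ and $u^*=u$.
\end{Lemma}
\begin{proof}
By Lemma~\ref{Lem:trunc}, $\kappa^*\ge1$ and $\tilde u:=\lim_{\kappa\uparrow1}u^\kappa\le u$. The function $\tilde u$ solves the equation in $\Omega\setminus\Sigma$, and $z:=u-\tilde u\ge0$ vanishes continuously on $\partial\Omega\setminus\{0\}$. Let $\chi\in C_c^\infty(\R^N\setminus(\Sigma\cup\{0\}))$. Test the equation of $z$ with $z\chi^2$ and the stability of $u$ with $z\chi$. This gives
\[
\int_\Omega\big(pu^{p-1}z-u^p+\tilde u^p\big)z\chi^2\,dx\le\int_\Omega z^2|\nabla\chi|^2\,dx .
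\]
The assumptions allow us to let $\chi\to1$ in such a way that the right side tends to zero; for $N=2$ we use a logarithmic cutoff at the origin. The expression in parentheses is positive wherever $z>0$. Hence $\tilde u=u$. If $\kappa^*>1$, then $u=\tilde u\le u^1$, and $u$ would be a fast-decay solution.
\end{proof}

We end this section with a property of axially symmetric solutions. Let $\vt\in[0,\pi]$ be the angle with $e_N$, and abbreviate $s:=\sin\vt$, $c:=\cos\vt$. For any $p>1$, let $\omega>0$ solve
\begin{equation}\label{eq:ode}
\omega''+(N-2)\frac cs\,\omega'=L\omega-\omega^p,\qquad \omega'(0)=0,
\end{equation}
on an interval $[0,\vt_*)$, $\vt_*\le\pi$. Put
\[
\cL:=-\Delta'+L-p\omega^{p-1},\qquad \eta:=mc\,\omega+s\,\omega'.
\]
The function $\partial_{x_N}(r^{-m}\omega)=-r^{-m-1}\eta$ solves the linearized equation. From this, and by differentiating \eqref{eq:ode}, we get
\begin{equation}\label{eq:jacobi}
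\cL\eta=(2\sigma+1)\eta,\qquad \cL\omega'=-(N-2)s^{-2}\omega'.
\end{equation}

\begin{Lemma}\label{Lem:sturm}
If $0\le a<b<\vt_*$ are consecutive zeros of $\omega'$, then $\eta$ vanishes somewhere in $(a,b)$.
\end{Lemma}
\begin{proof}
By \eqref{eq:jacobi}, the function $Y:=s^{N-2}(\omega''\eta-\omega'\eta')$ satisfies
\[
Y'=s^{N-2}\big(2\sigma+1+(N-2)s^{-2}\big)\omega'\eta .
\]
The middle factor is at least $2m+1>0$. If $\omega'\eta>0$ on $(a,b)$, then $Y$ is strictly increasing, whereas $Y(a)\ge0\ge Y(b)$. The case $\omega'\eta<0$ is the same with all signs reversed.
\end{proof}

\section{The extremal solution for $p<p_{JL}$}
This section is devoted to Theorem~\ref{Thm:1}(a). We begin with an estimate proved by the rescaling method (compare \cite{PQS}).

\begin{Lemma}\label{Lem:univ}
Let $I\subset(1,p_S)$ be compact and let $B>0$. There is $C$ with the following property. If $p\in I$, and a nonnegative $u\in C^2(\Omega)\cap C(\overline\Omega\setminus\{0\})$ solves $-\Delta u=u^p$ with $u\le B|x|^{-m}$ on $\partial\Omega\setminus\{0\}$, then $u\le C|x|^{-m}$ in $\Omega$.
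\end{Lemma}
\begin{proof}
Otherwise, after scaling, there are such solutions $u_j$, with exponents $p_j\to p\in I$, and points with $|x_j|=1$ and $u_j(x_j)\to\infty$. Let $y_j$ maximize $(\frac12-|y-x_j|)^{m_j}u_j(y)$ on $\overline\Omega\cap\overline{B(x_j,1/2)}$. Put $d_j:=\frac12-|y_j-x_j|$ and $\lambda_j:=u_j(y_j)^{-1/m_j}$, so that $d_j/\lambda_j\to\infty$.

The solutions $u_j(y_j+\lambda_jy)/u_j(y_j)$ equal $1$ at $y=0$ and are at most $2^{m_j}$ for $|y|\le d_j/(2\lambda_j)$. Their boundary values tend to zero uniformly, and the rescaled boundaries become flat. By interior estimates and boundary barriers, a subsequence converges to a bounded positive solution of $-\Delta u=u^p$, either in $\R^N$ or in a half-space with zero boundary value. There is no such solution in $\R^N$ for $p<p_S$ \cite{GS} (for $N=2$, because positive superharmonic functions are constant). There is none in a half-space for any $p>1$ \cite{CLZ}.
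\end{proof}

In the next two lemmas we assume $p^*_\gamma<p<p_S$. The transform $\tilde P$ of $P$ satisfies $\cT\tilde P=0$ and decays exponentially as $|t|\to\infty$. Let $v$ be a bounded nonnegative solution of
\begin{equation}\label{eq:cyl}
\cT v=v^p\quad\text{in }\R\times A,\qquad v=\kappa\tilde P\quad\text{on }\R\times\partial A,\qquad \kappa\ge0 .
\end{equation}
Then $w:=v-\kappa\tilde P$ solves $\cT w=v^p$ with zero boundary value. Hence $w$ is bounded in $W^{2,q}$, for every $q<\infty$, on all slabs $(t,t+1)\times A$, in terms of bounds for $v$ and $\kappa$. This gives the compactness used below.

\begin{Lemma}\label{Lem:energy}
Let $v$ be a bounded nonnegative solution of \eqref{eq:cyl}.
\begin{enumerate}[label={\rm(\alph*)}]
\item Either $v(t,\cdot)\to0$ uniformly as $t\to\infty$, or every sequence $t_j\to\infty$ has a subsequence along which $v(\cdot+t_j,\cdot)$ converges to a profile, locally uniformly on $\R\times\overline A$.
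\item If $\kappa=0$ and $v\le\eps_0$ for $t\le0$, then $v\equiv0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The energy
\[
E(t):=\int_A\Big(\frac12w_t^2-\frac12|\nabla'w|^2-\frac L2w^2+\frac{|w|^{p+1}}{p+1}\Big)d\theta
\]
is bounded and satisfies
\[
E'=2\sigma\int_Aw_t^2\,d\theta+\int_A(|w|^{p-1}w-v^p)w_t\,d\theta .
\]
The last term decays exponentially, and it vanishes if $\kappa=0$. Since $\sigma>0$, we have $w_t\in L^2(\R\times A)$, and $E(\infty)$ exists. So every limit $\omega$ of translates with $t_j\to\infty$ is independent of $t$. It is either zero or a profile, and
\[
E(\infty)=-\Big(\frac12-\frac1{p+1}\Big)\int_A\omega^{p+1}\,d\theta\le0 .
\]
Thus all such limits vanish or none does, which is (a).

In case (b), Lemma~\ref{Lem:MP}(b) gives $v\to0$ as $t\to-\infty$, so $E(-\infty)=0$. Then $2\sigma\iint v_t^2=E(\infty)\le0$, and $v\equiv0$.
\end{proof}

\begin{Lemma}\label{Lem:first}
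There is $r_0>0$ such that every fast-decay solution, for any $\kappa$, satisfies $u\le\eps_0|x|^{-m}$ for $|x|\le r_0$. For small $\kappa$ the fast-decay solution is unique.
\end{Lemma}
\begin{proof}
Consider fast-decay solutions, with parameters $\kappa_j\le\kappa^*$, whose transforms $v_j$ reach the value $\eps_0$. Let $t_j$ be the least $t$ with $\max_{\overline A}v_j(t,\cdot)=\eps_0$. Suppose that $t_j\to-\infty$ or $\kappa_j\to0$. Then $\kappa_j\tilde P(\cdot+t_j,\cdot)\to0$ locally uniformly. By Lemma~\ref{Lem:univ}, a subsequence of $v_j(\cdot+t_j,\cdot)$ converges to a bounded solution $v$ of \eqref{eq:cyl} with $\kappa=0$. It satisfies $v\le\eps_0$ for $t\le0$ and $\max v(0,\cdot)=\eps_0$. This contradicts Lemma~\ref{Lem:energy}(b).

The first assertion follows. It also follows that, for small $\kappa$, every fast-decay solution is at most $\eps_0|x|^{-m}$ in all of $\Omega$. Lemma~\ref{Lem:MP}(a) then applies to the difference of two such solutions.
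\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{Thm:1}(a)}]
The cases $\kappa<\kappa^*$ and $\kappa>\kappa^*$ follow from Theorem A and Lemma~\ref{Lem:trunc}. If $p_S\le p<p_{JL}$, then Theorem A and Lemma~\ref{Lem:fold} give the remaining assertions. Let $p<p_S$.

By Lemma~\ref{Lem:univ}, $u^*$ is a stable classical solution for $\kappa=\kappa^*$, and its transform $v^*$ is bounded. Lemmas~\ref{Lem:first} and~\ref{Lem:MP}(b) give $u^*\le C|x|^\alpha$ near the origin. We apply Lemma~\ref{Lem:energy}(a) to $v^*$. In the first case of that lemma, $u^*$ has fast decay by Lemma~\ref{Lem:MP}(b), and Lemma~\ref{Lem:fold} completes the proof. In the second case the limit profiles are stable, because stability is preserved by scaling and by locally uniform limits.

It remains to prove uniqueness in the second case. Let $v\neq v^*$ be the transform of a classical solution for $\kappa=\kappa^*$. By Lemmas~\ref{Lem:trunc} and~\ref{Lem:univ}, $\zeta:=v-v^*$ is positive and bounded. It vanishes on $\R\times\partial A$, and $\cT\zeta=q\zeta$ with $p(v^*)^{p-1}\le q\le C$.

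Put $M_j:=\sup_{[j,\infty)\times A}\zeta$. Harnack's inequality along a line $\R\times\{\theta\}$ gives $M_j\ge C^{-1}e^{-Cj}$ for $j\ge0$. Hence there is $C'$ such that $M_j\le C'M_{j+1}$ for infinitely many positive integers $j$. For these $j$ choose $t_j\ge j+1$ with $\max\zeta(t_j,\cdot)\ge M_{j+1}/2$. Along a subsequence, $v^*(\cdot+t_j,\cdot)$ tends to a profile $\omega$, and $\zeta(\cdot+t_j,\cdot)/M_{j+1}$ tends to a bounded function $\zeta_\infty\ge0$ in $C^1_{\rm loc}((-1,\infty)\times\overline A)$. We have $\zeta_\infty(0,\cdot)\not\equiv0$ and $\cT\zeta_\infty\ge p\omega^{p-1}\zeta_\infty$.

The operator $-\Delta'+L-p\omega^{p-1}$ maps $\omega$ to $-(p-1)\omega^p$, so its first Dirichlet eigenvalue $-k$ is negative. Let $\varphi>0$ be the first eigenfunction, and put $y(t):=\int_A\zeta_\infty\varphi\,d\theta\ge0$. Then $y$ and $y'$ are bounded on $[0,\infty)$, $y(0)>0$, and $-y''+2\sigma y'\ge ky$. Integration gives
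\[
y'(t)\ge k\int_t^\infty e^{-2\sigma(\tau-t)}y(\tau)\,d\tau\ge0 .
\]
So $y$ is nondecreasing, and therefore $y'\ge ky/(2\sigma)$. This contradicts the boundedness of $y$.
\end{proof}

\section{A singular extremal solution for $p\ge p_{JL}$}
Throughout this section $p\ge p_{JL}$; that is, $N\ge11$ and $\sigma+1\le-\sqrt{N-1}$. By \eqref{eq:pL} and $(p-1)L=2(N-2-m)$,
\begin{equation}\label{eq:JL}
0<m<h,\qquad 0<pL\le h^2,\qquad N-1<(p-1)L<2N .
\end{equation}
Put $\ell:=L^{1/(p-1)}$. We obtain Theorem~\ref{Thm:1}(b) from the following result, which does not involve the cone.

\begin{Proposition}\label{Prop:sing}
There are $\vt_1\in(\pi/2,\pi)$, $R>1$, and a positive stable solution $u$ of $-\Delta u=u^p$ in $\R^N\setminus(K\cup\{0\})$, where $K:=\{1\le|x|\le R,\ \vt\ge\vt_1\}$, such that
\[
|x|^mu(x)\to\ell\quad\text{as }x\to0,\qquad u(x)=O(|x|^{-3h/2})\quad\text{as }|x|\to\infty .
\]
\end{Proposition}

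We first join the constants $0$ and $\ell$ by a path of functions which are strictly stable solutions on a cap larger than the hemisphere.

\begin{Lemma}\label{Lem:path}
There are $\vt_1\in(\pi/2,\pi)$, $a_0\in(0,\ell/2)$, and a continuous path $[0,\ell]\ni a\mapsto\omega_a\in C^2(S^{N-1})$ with the following properties.
\begin{enumerate}[label={\rm(\alph*)}]
\item $\omega_0\equiv0$, $\omega_\ell\equiv\ell$, and $\omega_a>0$ for $a>0$.
\item The function $f_a:=-\Delta'\omega_a+L\omega_a-\omega_a^p$ vanishes on $A_1:=\{\vt<\vt_1\}$, and $f_a\ge0$ for $a\le2a_0$.
\item The first Dirichlet eigenvalue of $-\Delta'+h^2-p\omega_a^{p-1}$ on $A_1$ is at least $2$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $\hat\omega_a$ solve \eqref{eq:ode}, with $\omega_+^p$ in place of $\omega^p$, and $\hat\omega_a(0)=a$. It exists on $[0,\pi)$ by the usual energy estimate, and it depends continuously on $a$.

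For $0<a<\ell$ we have $\hat\omega_a''(0)>0$. If $\hat\omega_a'$ had a first positive zero $b\le\pi/2$, then the associated function $\eta$ would be positive on $(0,b)$, against Lemma~\ref{Lem:sturm}. Hence, for $0<a\le\ell$, we have $\hat\omega_a\ge a$ and $\eta>0$ on the open hemisphere. By \eqref{eq:jacobi},
\[
(-\Delta'+h^2-p\hat\omega_a^{p-1})\eta=(\sigma+1)^2\eta .
\]
So the first eigenvalue of this operator on the hemisphere is at least $(\sigma+1)^2\ge10$. By continuity this also holds for $a=0$.

Choose $a_0$ so small that $p|\hat\omega_a|^{p-1}<L$ on $[0,3\pi/4]$ for $0<a\le2a_0$. For these $a$, the equation shows that $\hat\omega_a$ is positive and increasing on that interval. By compactness there are $\pi/2<\vt_1<\vt_2<3\pi/4$ such that $\hat\omega_a>0$ on $[0,\vt_2]$ for all $a\in(0,\ell]$, and the bound in (c) holds for all $\hat\omega_a$.

Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $[0,\vt_1]$ and $\chi=0$ on $[\vt_2,\pi]$. Set
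\[
\omega_a(\vt):=a+\int_0^\vt\chi\hat\omega_a'=\chi(\vt)\hat\omega_a(\vt)+\int_0^\vt(-\chi')\hat\omega_a .
\]
Then $\omega_a=\hat\omega_a$ on $A_1$. Each value of $\omega_a$ is an average of values of $\hat\omega_a$ on $[0,\vt_2]$, and $\omega_a\ge\chi\hat\omega_a$. Only the sign of $f_a$ remains to be checked. For $a\le2a_0$, the function $\Psi(y):=Ly-y^p$ is concave and increasing on $[0,\max_{[0,\vt_2]}\hat\omega_a]$, and $\Psi(0)=0$. Therefore
\[
\Delta'\omega_a=\chi\Psi(\hat\omega_a)+\chi'\hat\omega_a'\le\Psi(\chi\hat\omega_a)\le\Psi(\omega_a).\qedhere
\]
\end{proof}

Put $q_a:=p\omega_a^{p-1}$. The operators $\cT-q_a$ need not be invertible along the path. We compensate for this with a source supported outside $A_1$.

\begin{Lemma}\label{Lem:linear}
There is $\delta>0$ with the following property. Let $b\in[0,\ell]$. To each $F\in L^\infty(\R\times S^{N-1})$ supported in $\{0\le t\le1\}$ one can assign, linearly in $F$, functions $w$ and $g$ such that
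\[
(\cT-q_b)w=F+g\quad\text{in }\R\times S^{N-1},\qquad e^{\delta|t|}|w|+|g|\le C_b\|F\|_\infty .
\]
The function $g$ vanishes outside $O:=(0,1)\times\{\vt>\vt_1\}$, and $g=0$ if $b\in\{0,\ell\}$.
\end{Lemma}
\begin{proof}
Let $\{\varphi_j\}$ be an orthonormal basis of eigenfunctions of $-\Delta'+L-q_b$ on $S^{N-1}$, with eigenvalues $\nu_j\to\infty$. In this basis the equation reads
\begin{equation}\label{eq:mode}
-w_j''+2\sigma w_j'+\nu_jw_j=(F+g)_j .
\end{equation}
The characteristic roots are $\sigma\pm\sqrt{\sigma^2+\nu_j}$. Since $\sigma\ne0$, a root lies on the imaginary axis only if $\nu_j=0$. This does not occur for $b=0$, because $L>0$. It does not occur for $b=\ell$ either, because by \eqref{eq:JL} the number $(p-1)L$ lies strictly between two consecutive eigenvalues of $-\Delta'$. Let $J_b$ be the finite set of $j$ for which some root has real part in $[-2\delta,2\delta]$. We fix $\delta$ so that $J_0=J_\ell=\emptyset$.

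Let $Y$ be the finite-dimensional space spanned by the functions $y(t)\varphi_j(\theta)$ with $j\in J_b$ and $-y''-2\sigma y'+\nu_jy=0$. Its elements solve the adjoint elliptic equation. By unique continuation, no nonzero element vanishes on $O$. Hence there is a unique $g\in\mathbf 1_OY$ such that $F+g$ is orthogonal to $Y$ in $L^2((0,1)\times S^{N-1})$. It depends linearly on $F$, and $|g|\le C_b\|F\|_\infty$.

For $j\in J_b$, let $w_j$ be the solution of \eqref{eq:mode} which vanishes for $t\le0$. By the orthogonality, it also vanishes for $t\ge1$. For $j\notin J_b$, equation \eqref{eq:mode} has a fundamental solution bounded by $C_be^{-\delta|t|}$. This bound is uniform in $j$, since for $\nu_j>0$ the fundamental solution is
\[
\frac{1}{2\sqrt{\sigma^2+\nu_j}}\exp\Big(\sigma t-\sqrt{\sigma^2+\nu_j}\,|t|\Big).
\]
For these $j$ we define $w_j$ by convolution. Then $w:=\sum w_j\varphi_j$ solves the equation, and $\|w(t,\cdot)\|_{L^2}\le C_be^{-\delta|t|}\|F\|_\infty$. Local elliptic estimates give the pointwise bound.
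\end{proof}

\begin{proof}[Proof of Proposition~{\rm\ref{Prop:sing}}]
We use a large integer parameter $n$. All constants are independent of $n$. The unknown is measured in the norm
\[
\|F\|_*:=\|\varpi F\|_{L^\infty(\R\times S^{N-1})},\qquad \varpi(t):=\max\{1,e^{-\delta t/2}\}.
\]

\emph{Step 1: an approximate solution.}
For $k\in\mathbb Z$ let $a_k:=\ell\min\{1,(1-k/n)_+\}$. Take a nonnegative $\zeta\in C_c^\infty(-1,1)$ whose translates $\zeta_k:=\zeta(\cdot-k)$ sum to $1$. Set
\[
\bar v:=\sum_k\zeta_k(t)\omega_{a_k}(\theta),\qquad \bar f:=\sum_k\zeta_k(t)f_{a_k}(\theta).
\]
Then $\bar v=\ell$ for $t\le0$ and $\bar v=0$ for $t\ge n$. The function $\bar f$ is supported in $\Gamma:=[0,n]\times\{\vt\ge\vt_1\}$. The error
\[
e:=\bar v^p+\bar f-\cT\bar v=\bar v^p-\sum_k\zeta_k\omega_{a_k}^p+\sum_k(\zeta_k''-2\sigma\zeta_k')\omega_{a_k}
\]
is supported in $\{0\le t\le n\}$. Since $\sum\zeta_k=1$ and the path is uniformly continuous, $\|e\|_*\to0$ as $n\to\infty$.

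\emph{Step 2: the linearized problem.}
Let $B:=e^{\delta/2}\sup_t\sum_ke^{-\delta|t-k|/2}$. By compactness there is a map $a\mapsto b(a)$ from $[0,\ell]$ to a finite subset of $[0,\ell]$ such that
\begin{equation}\label{eq:base}
B\,C_{b(a)}\|q_a-q_{b(a)}\|_\infty\le\frac14 .
\end{equation}
After decreasing $a_0$, we may assume that $b(\ell)=\ell$ and that $b(a)=0$ for $a\le2a_0$.

Let $\|F\|_*<\infty$. Apply Lemma~\ref{Lem:linear}, translated by $k$, to $F\mathbf 1_{\{k\le t<k+1\}}$ with $b=b_k:=b(a_k)$. Call the resulting functions $w_k$ and $g_k$. Since $\varpi(t)\le e^{\delta|t-t'|/2}\varpi(t')$, we have
\[
\varpi|w_k|\le e^{\delta/2}C_{b_k}e^{-\delta|t-k|/2}\|F\|_* .
\]
Thus $\mathsf WF:=\sum w_k$ satisfies $\|\mathsf WF\|_*\le C\|F\|_*$, and $\mathsf GF:=\sum g_k$ is bounded and supported in $\Gamma$. Moreover,
\[
(\cT-p\bar v^{p-1})\mathsf WF=F+\mathsf GF+\mathsf EF,\qquad \mathsf EF:=\sum_k(q_{b_k}-p\bar v^{p-1})w_k .
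\]
The differences $q_{a_k}-p\bar v^{p-1}$ are uniformly bounded. As $n\to\infty$ they tend to zero, uniformly for bounded $|t-k|$. Together with \eqref{eq:base}, this gives $\|\mathsf EF\|_*\le\frac13\|F\|_*$ for large $n$.

\emph{Step 3: an exact solution.}
Put $Q(w):=(\bar v+w)_+^p-\bar v^p-p\bar v^{p-1}w$. Then $|Q(w)-Q(\tilde w)|\le o(1)|w-\tilde w|$ as $w,\tilde w\to0$, uniformly in $n$, $t$, and $\theta$. For large $n$, the map $F\mapsto e-\mathsf EF+Q(\mathsf WF)$ is therefore a contraction of the ball $\|F\|_*\le2\|e\|_*$. Let $F$ be its fixed point, and set $v:=\bar v+\mathsf WF$ and $f:=\bar f+\mathsf GF$. Then
\begin{equation}\label{eq:exact}
\cT v=v_+^p+f,\qquad \operatorname{supp}f\subset\Gamma,\qquad |v-\bar v|\le\eps_n\min\{1,e^{\delta t/2}\},\qquad \eps_n\to0 .
\end{equation}
Let $u$ be the function with transform $v$, and let $R:=e^n$.

\emph{Step 4: positivity and decay.}
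Let $k_0$ be the least $k$ with $a_k\le2a_0$. For large $n$ we have $a_{k_0}\ge a_0$. So, for $t\le k_0$, the function $\bar v$ is bounded below by a positive constant independent of $n$, and $v>0$ there. For $t>k_0$ we have $f=\bar f\ge0$, because $g_k=0$ for $k\ge k_0$. Thus $u$ is superharmonic in $\{|x|>e^{k_0}\}$, positive on the boundary of this set, and tends to zero at infinity. Hence $u>0$, and $u$ is a smooth solution in $\R^N\setminus(K\cup\{0\})$.

The limit at the origin follows from \eqref{eq:exact}. For $|x|>R$ we have $-\Delta u\le\eps_n^{p-1}|x|^{-2}u$. For large $n$, both $|x|^{-3h/2}$ and $|x|^{-m/2}$ are strict supersolutions for $-\Delta-\eps_n^{p-1}|x|^{-2}$. The proof of Lemma~\ref{Lem:MP}(a), applied to $(u-C_n|x|^{-3h/2})/|x|^{-m/2}$ with $C_n$ large, gives $u\le C_n|x|^{-3h/2}$ for $|x|\geq R$.

\emph{Step 5: stability.}
Let $\varphi\in C_c^\infty((\R\times S^{N-1})\setminus\Gamma)$, and put
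\[
y(t):=\int_{S^{N-1}}\varphi^2\,d\theta,\qquad I(t):=\int_{S^{N-1}}\big(|\nabla'\varphi|^2+(h^2-pv^{p-1})\varphi^2\big)d\theta .
\]
Let $n$ be large. For $0\le t\le n$, the function $\varphi(t,\cdot)$ is supported in $A_1$, and $v(t,\cdot)$ is uniformly close to some $\omega_{a_k}$. So $I\ge y$ by Lemma~\ref{Lem:path}(c). For $t\ge n$ we also have $I\ge y$, since $v\le\eps_n$ and $h^2>2$. For $t\le0$, \eqref{eq:JL} and \eqref{eq:exact} give $I\ge-C\eps_ne^{\delta t/2}y$. By the Cauchy--Schwarz inequality,
\[
y(t)\le2(1+|t|)X\quad\text{for }t\le0,\qquad X:=\iint\varphi_t^2\,d\theta\,dt+\int_0^1y\,dt .
\]
Hence the quadratic form \eqref{eq:form} is at least $(1-C\eps_n)X\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{Thm:1}(b)}]
Take $y_0\in\partial\Omega\setminus\{0\}$, and rotate so that the inner normal at $y_0$ is $e_N$. The exterior ball condition gives $(x-y_0)\cdot e_N\ge-C|x-y_0|^2$ on $\overline\Omega$. For small $\lambda>0$ put $x_0:=y_0+\lambda^2e_N\in\Omega$. If $x\in\overline\Omega$ and $\xi:=(x-x_0)/\lambda$ satisfies $1\le|\xi|\le R$, then $\xi_N/|\xi|\ge-C_R\lambda>\cos\vt_1$. So $x_0+\lambda K$ does not meet $\overline\Omega$.

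Let $u$ be as in Proposition~\ref{Prop:sing}. Then $u_\lambda(x):=\lambda^{-m}u((x-x_0)/\lambda)$ is a positive stable solution in a neighborhood of $\overline\Omega\setminus\{x_0\}$. Its boundary value $\mu$ is bounded and smooth, and it is admissible with $\alpha=0$ and $\beta=-3h/2$. Since $m<h$, Lemma~\ref{Lem:BV} applies with $\Sigma=\{x_0\}$ and gives $\kappa^*=1$ and $u^*=u_\lambda$. A classical solution for $\kappa=\kappa^*$ would lie above $u^*$, which is unbounded near $x_0$.
\end{proof}

\section{Proof of Theorem \ref{Thm:2}}
We need two lemmas. The computation in the first one is the source of the cubic condition in \cite[Corollary 2]{DFP}.

\begin{Lemma}\label{Lem:S}
The set $\cS$ is contained in $(p^*_\gamma,p_1)$, and it is relatively closed in $(p^*_\gamma,p_S)$.
\end{Lemma}
\begin{proof}
Let $\omega$ be a stable profile. Test \eqref{eq:profile} and the inequality $\nu(\omega)\ge0$ with $\omega$. Since $\omega$ is not an eigenfunction of $-\Delta'$, we get
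\[
(p-1)(\Lambda+L)\int_A\omega^2<(p-1)\int_A\omega^{p+1}\le\sigma^2\int_A\omega^2 .
\]
On $(p^*_\gamma,p_S)$, the left side of \eqref{eq:p1} increases and the right side decreases. Hence $p<p_1$. The first inequality also gives $\max\omega^{p-1}\ge\Lambda+L$, and Lemma~\ref{Lem:univ} bounds $\omega$ from above, locally uniformly in $p$. So if $p_j\in\cS$ converges in $(p^*_\gamma,p_S)$, a subsequence of the corresponding stable profiles converges to a stable profile.
\end{proof}

\begin{Lemma}\label{Lem:near}
Let $\mu\geq 0$, $\mu\not\equiv0$, be continuous with compact support in $\partial\Omega\setminus\{0\}$. If $p>p^*_\gamma$ is close enough to $p^*_\gamma$, then problem \eqref{L} has exactly one fast-decay solution for each $\kappa<\kappa^*$, and none for $\kappa=\kappa^*$.
\end{Lemma}
\begin{proof}
Here $P$ does not depend on $p$. The stability of $u^\kappa\ge\kappa P$, tested with a fixed function, shows that $\kappa^*$ stays bounded as $p\downarrow p^*_\gamma$.

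We claim that $\sup_\Omega|x|^mu\to0$ as $p\downarrow p^*_\gamma$, uniformly over all fast-decay solutions $u$. Take any sequence of such solutions with $p_j\downarrow p^*_\gamma$, and translate their transforms so that the maximum is attained at $t=0$. The translates are uniformly bounded by Lemma~\ref{Lem:univ}, and their boundary values are equicontinuous. So a subsequence converges locally uniformly on $\R\times\overline A$. The limit is the transform of a nonnegative solution of $-\Delta u=u^{p^*_\gamma}$ in $\Omega$, which vanishes by \cite{BCN}. This proves the claim.

For $p$ close to $p^*_\gamma$, the difference $z$ of two fast-decay solutions therefore satisfies $z=G[qz]$ with $0\le q\le\frac12(h^2+\Lambda)|x|^{-2}$. By \eqref{eq:boot} and Hardy's inequality, $z=0$. In particular (iv) fails, and by Lemma~\ref{Lem:fold} there is no fast-decay solution for $\kappa=\kappa^*$.
\end{proof}

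\begin{proof}[Proof of Theorem~{\rm\ref{Thm:2}}]
The first inclusion follows from Theorem~\ref{Thm:1}(a). The second follows from Theorem~\ref{Thm:1}(b) and Lemma~\ref{Lem:near}. Together they show that $\cS\neq\emptyset$. By Lemma~\ref{Lem:S}, $p_c=\max\cS$ exists and $p_c<p_1$.

Now let $\Omega$ be an epigraph, let $p\in\cS$, and let $U=r^{-m}\omega$ with $\omega$ a stable profile. Since $\overline\Omega+e_N\subset\Omega$, the function $u(x):=U(x+e_N)$ is a stable solution in $\Omega$, and it is positive and continuous on $\overline\Omega$. We have $U=0$ on $\partial\Omega\setminus\{0\}$ and $|\nabla U|\le C|x|^{-m-1}$. Hence $\mu:=u|_{\partial\Omega}\le C(1+|x|)^{-m-1}$, and $\mu$ is admissible.

Since $r^mu(r\theta)\to\omega(\theta)$ as $r\to\infty$, the solution $u$ does not have fast decay. On the other hand, $u=o(|x|^{-h})$ because $m>h$. Lemma~\ref{Lem:BV} with $\Sigma=\emptyset$ gives $\kappa^*=1$ and $u^*=u$. Thus there is no fast-decay solution for $\kappa=\kappa^*$, and $p\notin\cR$.
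\end{proof}

\section{Circular cones}
In this section $A=\{\vt<\vt_0\}$ with $0<\vt_0<\pi$, and $p^*_\gamma<p<p_S$. We keep the notation $s$, $c$, $\cL$, $\eta$ of Section~2. Theorem~\ref{Thm:3} rests on the following monotonicity property.

\begin{Proposition}\label{Prop:mono}
Every axially symmetric profile lies on a local $C^1$ curve $p\mapsto\omega_p\in C^1(\overline A)$ of profiles, and $\frac{d}{dp}\nu(\omega_p)<0$.
\end{Proposition}

First we check that it applies to all stable profiles.

\begin{Lemma}\label{Lem:sym}
Every stable profile is axially symmetric.
\end{Lemma}
\begin{proof}
For $N=2$, \eqref{eq:profile} is an autonomous ordinary differential equation, and the assertion is clear. Let $N\ge3$. Lemma~\ref{Lem:S} gives $(p-1)L<\sigma^2$, that is, $pL<h^2$. By \eqref{eq:pL}, $\sigma>\sqrt{N-1}-1$.

Suppose that $\sigma\ge1/2$, which is automatic for $N\ge4$. Stereographic projection maps $A$ onto a ball in $\R^{N-1}$ centered at the origin. With $\varrho:=2/(1+|y|^2)$, the function $\tilde\omega:=\varrho^{(N-3)/2}\omega$ is a positive solution of
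\[
-\Delta\tilde\omega=\Big(\sigma^2-\frac14\Big)\varrho^2\tilde\omega+\varrho^{\frac{N+1-p(N-3)}2}\tilde\omega^p
\]
in this ball, with zero boundary value. The right side is nonincreasing in $|y|$ for fixed $\tilde\omega$. Hence $\tilde\omega$ is radial by \cite[Theorem $1'$]{GNN}.

In the remaining case, $N=3$ and $\sqrt2-1<\sigma<1/2$. Then $3<p<3.2$ and $L>0$. Extend $\omega$ by zero, and normalize the measure of $S^2$ to have mass one. Test the stability inequality with $\omega^{(p+1)/2}$ and the equation with $\omega^p$. This gives
\[
\frac53\int\omega^{2p}\le\Big(p-\frac{(p+1)^2}{4p}\Big)\int\omega^{2p}\le\frac14\int\omega^{p+1}.
\]
So $a:=\|\omega\|_{L^{2p}}$ satisfies $a^{p-1}\le3/20$. On $S^2$ we have $(1-\Delta')\omega\le\omega+\omega^p$. The kernel of $(1-\Delta')^{-1}$ is positive, and its squared $L^2$ norm in one variable is $\sum_{l\ge0}(2l+1)(1+l+l^2)^{-2}\le2$. Therefore
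\[
\omega\le\sqrt2\,(a+a^p)\le1.63\,a,\qquad p\omega^{p-1}\le3.2\cdot1.63^{2.2}\cdot\frac3{20}<2 .
\]
The derivative $\psi$ of $\omega$ with respect to the longitude lies in $H^1_0(A)$, has mean zero, and satisfies $\int|\nabla'\psi|^2=\int(p\omega^{p-1}-L)\psi^2$. The first nonzero eigenvalue of $-\Delta'$ on $S^2$ is $2$, so $\psi=0$.
\end{proof}

For the hemisphere the next lemma is known; see \cite[Proposition 2.1]{SZ} and the references there. We give a direct proof for all caps.

\begin{Lemma}\label{Lem:radial}
Let $\omega$ be an axially symmetric profile. Then $\omega'<0$ on $(0,\vt_0]$. On axially symmetric functions, the first two Dirichlet eigenvalues of $\cL$ satisfy $\lambda_1<0<\lambda_2$.
\end{Lemma}
\begin{proof}
The function $w:=s^m\omega$ satisfies $sw'=s^m\eta$ and
\[
s(sw')'=(2\sigma+1)c\,sw'+(L-m)w-w^p .
\]
Hence
\[
\mathcal E:=\frac12(sw')^2-\frac{L-m}2w^2+\frac{w^{p+1}}{p+1}\qquad\text{satisfies}\qquad \mathcal E'=(2\sigma+1)sc\,(w')^2 .
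\]
So $\mathcal E$ starts from $0$, increases for $\vt<\pi/2$, and decreases afterwards. Also $\mathcal E(\vt_0)>0$, since $\omega'(\vt_0)<0$. Thus $\mathcal E>0$ on $(0,\vt_0]$. At a critical point of $w$ this forces $w^{p-1}>L-m$, and so $w''<0$. Therefore $\eta$ has exactly one zero in $[0,\vt_0]$. By \eqref{eq:jacobi} and Sturm's oscillation theorem, $\lambda_2>2\sigma+1>0$. The identity $\cL\omega=-(p-1)\omega^p$ gives $\lambda_1<0$.

Since $\omega$ is not constant, the zeros of $\omega'$ are simple. By Lemma~\ref{Lem:sturm}, there is at most one in $(0,\vt_0)$. Suppose that there is one, say $b$. Then $\omega'>0$ on $(0,b)$, and so $L>0$. We have $c\,\omega'<ms\,\omega$ on $(0,b)$. This is clear for $\vt\ge\pi/2$. For $\vt<\pi/2$, integrating \eqref{eq:ode} gives
\[
c\,s^{N-2}\omega'\le L\omega\int_0^\vt\cos\tau\,\sin^{N-2}\tau\,d\tau=\frac{L}{N-1}s^{N-1}\omega<ms^{N-1}\omega .
\]
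Now consider the Pohozaev-type function
\[
\Pi:=s^{N-1}\Big(\omega^{p+1}-L\omega^2+\frac{p+1}2(\omega')^2\Big)+(N-1)s^{N-2}c\,\omega\omega' .
\]
By \eqref{eq:ode},
\[
\Pi'=\frac{2\sigma+1}m\,s^{N-2}\omega'\,(c\,\omega'-ms\,\omega)<0\quad\text{on }(0,b).
\]
But $\Pi(0)=0$ and $\Pi(b)=-s^{N-1}\omega\omega''|_{\vt=b}\ge0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~{\rm\ref{Prop:mono}}]
By Lemma~\ref{Lem:radial}, the implicit function theorem applies to the equation $\omega=(-\Delta')^{-1}(\omega_+^p-L\omega)$ in the space of axially symmetric functions in $C^1(\overline A)$ that vanish on $\partial A$. This gives the curve. Its elements are positive by Hopf's lemma.

A dot denotes $d/dp$; note that $\dot L>0$. Put $V:=\omega^{p-1}$ and $\rho:=s^{N-2}\omega^2$. By Hopf's lemma again, $V$ is differentiable in $p$ in the supremum norm, and $\dot V=V\big((p-1)\dot\omega/\omega+\log\omega\big)$.

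Let $y$ solve $\cL y=0$ with $y(0)=1$ and $y'(0)=0$. Since $\lambda_1<0<\lambda_2$, it changes sign exactly once, and $y(\vt_0)<0$. Set
\[
X:=-\rho\Big(\frac{\dot\omega}\omega\Big)'=s^{N-2}(\dot\omega\omega'-\dot\omega'\omega),\qquad X_0:=-\rho\Big(\frac y\omega\Big)'=s^{N-2}(y\omega'-y'\omega).
\]
Then $X(0)=X(\vt_0)=X_0(0)=0$ and $X_0(\vt_0)>0$. The equations for $\omega$, $\dot\omega$, and $y$ give
\begin{equation}\label{eq:X}
X'=\rho(\dot V-\dot L),\qquad X_0'=(p-1)\rho V\frac y\omega .
\end{equation}
So $X_0$ first increases and then decreases, and $X_0>0$ on $(0,\vt_0]$. The function
\[
\frac{X'X_0-X_0'X}{\rho V}=\Big((p-1)\frac{\dot\omega}\omega+\log\omega-\frac{\dot L}V\Big)X_0-(p-1)\frac y\omega X
\]
vanishes at $\vt=0$. Its derivative is $(\log\omega-\dot L/V)'X_0$, which is negative because $\omega'<0$. Hence $X/X_0$ is strictly decreasing. It vanishes at $\vt_0$, so $X>0$ on $(0,\vt_0)$.

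Let $\varphi>0$ be the eigenfunction for $\nu=\nu(\omega)$. It is axially symmetric, and we normalize it by $\int_0^{\vt_0}\varphi^2s^{N-2}\,d\vt=1$. The quotient $\xi:=\varphi/\omega$ is bounded, $\rho\xi'$ vanishes at both endpoints, and
\[
-(\rho\xi')'=\rho\xi\big((p-1)V+\nu-\sigma^2\big).
\]
The last factor is decreasing, so $\xi'\le0$. By \eqref{eq:X} and integration by parts,
\[
\int_0^{\vt_0}\dot V\varphi^2s^{N-2}\,d\vt=\dot L+\int_0^{\vt_0}\xi^2X'\,d\vt=\dot L-\int_0^{\vt_0}(\xi^2)'X\,d\vt>0 .
\]
Consequently $\dot\nu=-\int_0^{\vt_0}(V+p\dot V)\varphi^2s^{N-2}\,d\vt<0$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{Thm:3}}]
By Lemma~\ref{Lem:sym} and Proposition~\ref{Prop:mono}, for every $p\in\cS$ there is $\eps>0$ with $(p-\eps,p]\subset\cS$. Since $\cS$ is relatively closed and has maximum $p_c$, it equals $(p^*_\gamma,p_c]$. A circular cone is an epigraph, so Theorem~\ref{Thm:2} gives $\cR=(p_c,p_{JL})$.
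\end{proof}

\end{document}
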